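# Quantile Regression with Interactive Fixed Effects: Limit Theory and Bias Correction without Smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study panel quantile regression with common slopes and interactive fixed effects. The natural estimator minimizes the check loss jointly over slopes, loadings and factors. Its criterion is neither smooth nor convex, and the limit law of its slope has been an open problem. We show that the slope is $\sqrt{NT}$-consistent and asymptotically normal, with an explicit bias, when $N$ and $T$ grow at the same rate. The errors are independent and may be heterogeneous. The regressors need not have a factor structure or a continuous distribution.

We also obtain a Bahadur representation that is uniform over all loadings and factors, and feasible bias-corrected confidence regions. The analysis starts from the density-weighted orthogonal quantile score used for quantile graphical models. Maximal inequalities do not control the remainder of this score at the required order. We evaluate it instead by reversing the signs of a few errors in a randomly placed block.

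## 1. Introduction

Economic units respond to common shocks with different intensities, and these responses vary across the outcome distribution. Quantile regression with interactive fixed effects captures both features. For least squares, the limit law of the slope is due to Bai [3]; see also [21]. For smooth likelihoods it is due to [12]. To our knowledge, no such result is available for the check loss.

We provide this result. The difficulty is that the number of nuisance parameters is of order $\sqrt{NT}$, the same order as the standard deviation of the score. The fitted surface can interpolate that many observations, and their contribution to the first-order conditions is not negligible. The criterion also does not separate across units.

Our starting point is the approach of Belloni, Chen and Chernozhukov [4] to quantile graphical models. They pair the bounded quantile score with a regressor that has been partialled out using the conditional density as a weight. The resulting score is insensitive, to first order, to a high-dimensional nuisance parameter. We partial out the tangent space of the low-rank matrices and put the orthogonality to a second use. If the signs of some errors are reversed at rates given by the density-weighted residual, the nuisance scores do not move on average. Computing the effect of these reversals on the optimal value in two ways identifies the missing second-order term.

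Our work adds to the literature on panel quantile regression begun in [20]. With individual effects, [19, 17] proved unbiased normality in long panels, and [16] found the bias of a smoothed estimator. The unsmoothed case with $N\asymp T$ was settled recently, for individual effects in [2, 13] and for additive two-way effects in [14].

For interactive effects, [10] obtained average rates in the pure factor model and limit laws after smoothing. The paper [1] treats unit-specific slopes, which converge at rate $\sqrt T$. Nuclear-norm estimators [5, 15] have guarantees of order $(N\wedge T)^{-1/2}$, up to logarithms. The two-step estimator of [9] reaches the rate $\sqrt{NT}$, but it smooths the loss and requires that the factors can be extracted from the regressors.

Several other tools are borrowed. Our multipliers are regression rank scores [18]. The bound for a hidden block is the second-moment calculation from submatrix detection [7]. Integrating out one observation against a test function comes from Stein's method and the cavity method. The removal of exceptional rows follows expander decoding [23], and the last step is a convexity argument in the spirit of [22].

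Section 2 gives examples, Section 3 the model, Section 4 the estimators and Section 5 the results. Proofs are in the appendix.

**Notation.** Let $n=NT$. A *cell* is a pair $c=(i,t)$, and a *line* is a row or a column. For arrays we use the trace inner product $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_F$, $\|\cdot\|_{op}$ and $\|\cdot\|_\infty$ (largest entry). Products of two $N\times T$ arrays are entrywise, and $x\cdot\gamma=(x_c'\gamma)_c$. As in random matrix theory, $X\prec Y$ or $X=O_\prec(Y)$ means that for all $\epsilon,q>0$ and large $N$, $P(|X|>N^\epsilon Y)\le N^{-q}$. In a uniform bound, the exceptional event is common to all indices.

## 2. Motivating Examples

**2.1. Tail Risk under Common Shocks.** Let $y_{it}$ be the return of institution $i$, and let $x_{it}$ contain its characteristics. At a low quantile index, the slope measures their effect on Value at Risk. The factors absorb unobserved market-wide shocks, to which institutions have different exposures.

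**2.2. Staggered Adoption.** Let $x_{it}$ indicate that unit $i$ has adopted a policy by date $t$. Interactive effects allow trends that are not parallel. This regressor is binary and need not reveal the factors.

## 3. The Model and the Orthogonal Score

Fix $\tau\in(0,1)$ and put $\sigma^2=\tau(1-\tau)$. We observe $y_{it}$ and $x_{it}\in\mathbb R^k$, where
$$y_{it}=x_{it}'\beta_0+\lambda_i'f_t+u_{it},\qquad P(u_{it}\le0)=\tau,\qquad \lambda_i,f_t\in\mathbb R^r .$$
We condition on the regressors, loadings and factors, and write $L_0=\Lambda F'$. Let $G_c$ be the distribution function of $u_c$, and set
$$p_c=G_c'(0),\qquad \dot p_c=G_c''(0),\qquad \psi_c=\tau-1\{u_c\le0\}.$$

Choose $k\times r$ matrices $\Gamma_i,\Pi_t$ to minimize $\sum_cp_c|d_c|^2$, where
$$d_{it}=x_{it}-\Gamma_if_t-\Pi_t\lambda_i.\tag{1}$$
The score $\sum_cd_c\psi_c$ is then orthogonal to every loading and factor:
$$\sum_tp_{it}d_{it}f_t'=0\ \ \text{for all }i,\qquad \sum_ip_{it}d_{it}\lambda_i'=0\ \ \text{for all }t.\tag{2}$$
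Put $D=n^{-1}\sum_cp_cd_cd_c'$ and $\Sigma=\sigma^2n^{-1}\sum_cd_cd_c'$. For the rows and columns, define
$$\Phi_i=\sum_tp_{it}f_tf_t',\qquad A_i^0=\Phi_i^{-1}\sum_t\psi_{it}f_t,\qquad \Omega_i=\sigma^2\Phi_i^{-1}F'F\,\Phi_i^{-1},$$
$$\Phi_t^*=\sum_ip_{it}\lambda_i\lambda_i',\qquad B_t^0=\Phi_t^{*-1}\sum_i\psi_{it}\lambda_i,\qquad \Omega_t^*=\sigma^2\Phi_t^{*-1}\Lambda'\Lambda\,\Phi_t^{*-1}.$$
The array $\Delta^0_{it}=f_t'A_i^0+\lambda_i'B_t^0$ equals $H\psi$, where $H$ is the symmetric matrix
$$H_{it,js}=1\{i=j\}f_t'\Phi_i^{-1}f_s+1\{t=s\}\lambda_i'\Phi_t^{*-1}\lambda_j .$$
The bias is determined by
$$\begin{aligned}\mathcal B={}&\sum_{i,t}d_{it}\Big\{(\tfrac12-\tau)p_{it}H_{it,it}-\tfrac12\dot p_{it}\big(f_t'\Omega_if_t+\lambda_i'\Omega_t^*\lambda_i\big)\Big\}\\&+\sum_{i,t}\Big\{\Pi_t\big(p_{it}\Omega_i-\sigma^2\Phi_i^{-1}\big)f_t+\Gamma_i\big(p_{it}\Omega^*_t-\sigma^2\Phi_t^{*-1}\big)\lambda_i\Big\}.\end{aligned}\tag{3}$$

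**Comment 3.1 (Invariance).** Direct substitution shows that (3) does not depend on the factorization of $L_0$. Nor does it depend on the choice of coefficients in (1). In each coordinate, another choice adds $f_t'E$ to $\Pi_t$ and $-\lambda_i'E'$ to $\Gamma_i$, for an $r\times r$ matrix $E$. This has no effect, because
$$\sum_tf_t'E(p_{it}\Omega_i-\sigma^2\Phi_i^{-1})f_t=\operatorname{tr}\{E(\Omega_i\Phi_i-\sigma^2\Phi_i^{-1}F'F)\}=0,$$
and likewise for columns.

## 4. Estimators

Let $\rho_\tau(v)=v(\tau-1\{v\le0\})$. For a fixed $\bar C$, let
$$\Theta=\{(\beta,L):|\beta|\le\bar C,\ \operatorname{rank}L\le r,\ \|L\|_\infty\le\bar C\}.$$
Let $\mathsf k$ be a smooth probability density supported on $[-1,1]$, and put $\nu=N^{-1/10}$.

**Algorithm 4.1.**

*Step 1.* Let $(\hat\beta,\hat L)$ be any minimizer of $\sum_c\rho_\tau(y_c-x_c'\beta-L_c)$ over $\Theta$. Write $\hat L=\hat\Lambda\hat F'$, and let $\hat u_c$ be the residuals.

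*Step 2.* Set $\hat p_c=\nu^{-1}\mathsf k(\hat u_c/\nu)$ and $\hat{\dot p}_c=-\nu^{-2}\mathsf k'(\hat u_c/\nu)$. Compute (1), $D$, $\Sigma$ and (3) with $(\hat p,\hat{\dot p},\hat\Lambda,\hat F)$ in place of $(p,\dot p,\Lambda,F)$.

*Step 3.* Set $\check\beta=\hat\beta-n^{-1}\hat D^{-1}\hat{\mathcal B}$.

The kernel is used only for the standard errors and the bias estimate.

## 5. Main Theoretical Results

**Condition F.** *The integers $k,r$ and the constants $0<\kappa<C$ are fixed, and $N\to\infty$.*

*(i) $\kappa\le N/T\le C$. The vectors $x_{it},\lambda_i,f_t$ have norm at most $C$. The eigenvalues of $\Lambda'\Lambda/N$ and $F'F/T$ are at least $\kappa$.*

*(ii) The $u_c$ are independent and have densities. On $[-\kappa,\kappa]$, each density is at least $\kappa$, and it and its first two derivatives are bounded by $C$.*

*(iii) $|\beta_0|\vee\|L_0\|_\infty\le\bar C-\kappa$, and $\|x\cdot(\beta-\beta_0)+L-L_0\|_F^2\ge\kappa n|\beta-\beta_0|^2$ on $\Theta$.*

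Part (iii) is a non-collinearity condition of the kind used in [3, 21]. Its inequality holds if the squared singular values of $x\cdot\gamma$, after the largest $2r$ are dropped, sum to at least $\kappa n|\gamma|^2$.

**Theorem 1 (Uniform Bahadur Representation for Loadings and Factors).** *Under Condition F, there is a factorization of $\hat L$ for which*
$$\max_i|\hat\lambda_i-\lambda_i-A_i^0|+\max_t|\hat f_t-f_t-B_t^0|+\|\hat L-L_0-\Delta^0\|_\infty\prec N^{-5/8}.$$
*In particular, along any sequence of cells,*
$$\frac{\hat L_{it}-\lambda_i'f_t}{(f_t'\Omega_if_t+\lambda_i'\Omega_t^*\lambda_i)^{1/2}}\rightsquigarrow\mathcal N(0,1).$$

Theorem 1 includes the case $k=0$, which is the quantile factor model of [10] estimated without smoothing. The next theorem is our main result.

**Theorem 2 (Limit Law of the Slope).** *Under Condition F, $\mathcal B=O(\sqrt n)$ and*
$$\sqrt n(\hat\beta-\beta_0)=D^{-1}\frac1{\sqrt n}\Big(\sum_cd_c\psi_c+\mathcal B\Big)+o_P(1).$$
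*Hence $\Sigma^{-1/2}D\sqrt n\,(\hat\beta-\beta_0-n^{-1}D^{-1}\mathcal B)\rightsquigarrow\mathcal N(0,I_k)$.*

**Corollary 1 (Bias-Corrected Inference).** *Under Condition F, $\hat\Sigma^{-1/2}\hat D\sqrt n(\check\beta-\beta_0)\rightsquigarrow\mathcal N(0,I_k)$.*

**Comment 5.1 (Sources of Bias).** The term with $\frac12-\tau$ comes from the discontinuity of the score. It has a fixed-dimensional counterpart in [6]. The term with $\dot p$ comes from the slope of the density. The second line of (3) corresponds to the heteroskedasticity bias of [3]. All three vanish at the median when the errors share a symmetric density.

**Comment 5.2 (Scope).** The results concern global minimizers and a known number of strong factors. They do not cover serially correlated errors or lagged outcomes.

## Appendix A. Proofs of Section 5

**Preliminaries.** The eigenvalues of $\Phi_i$ and $\Phi_t^*$ are of order $N$. Hence $H$ has entries $O(1/N)$, and $A_i^0,B_t^0\prec N^{-1/2}$.

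Apply Condition F(iii) along the curve $(\beta_0+s\gamma,(\Lambda+sa)(F+sb)')$ and let $s\to0$. This gives
$$\|x\cdot\gamma+aF'+\Lambda b'\|_F^2\ge\kappa n|\gamma|^2\quad\text{for all }\gamma,a,b.\tag{4}$$
So $D^{-1}$ and $\Sigma^{-1}$ are bounded.

In each coordinate of (1), write the fitted array as $\Gamma F'+\Lambda\Pi'$ with $\Lambda'\Gamma=0$. The two parts are orthogonal, so $\|\Gamma\|_F+\|\Pi\|_F\lesssim\sqrt N$. Then (2) gives $N|\Gamma_i|\lesssim N+\sum_t|\Pi_t|\lesssim N$, and similarly for $\Pi_t$. Thus $\Gamma_i,\Pi_t,d_c$ are bounded, and $\mathcal B=O(N)$.

For $(\beta,L)\in\Theta$, put $\gamma=\beta-\beta_0$ and $\Delta=x\cdot\gamma+L-L_0$. For $\omega\in\mathbb R^k$ with $|\omega|\le1$, define
$$Q_{u,\omega}=\sum_c\{\rho_\tau(u_c-\Delta_c)-\rho_\tau(u_c)\}-\sqrt n\,\omega'\gamma,\qquad V_\omega(u)=\min_\Theta Q_{u,\omega}.$$
Call a minimizer *interior* if neither bound $\bar C$ is attained. At such a point, linearizing the bilinear term gives a convex problem that is minimized at zero. Hence there are $\hat a_c\in\partial\rho_\tau(u_c-\hat\Delta_c)$ with
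$$\sum_c\hat a_cx_c=-\sqrt n\,\omega,\qquad\sum_t\hat a_{it}\hat f_t=0,\qquad\sum_i\hat a_{it}\hat\lambda_i=0.\tag{5}$$
Call $u'$ a *neighbor* of $u$ if the two arrays differ in at most $N^{1/4}$ cells.

### Proof of Theorem 1

Write $A=\hat\Lambda-\Lambda$, $B=\hat F-F$, $a=A-A^0$ and $b=B-B^0$. We prove a stronger statement. Uniformly over neighbors $u'$, over $|\omega|\le1$, and over minimizers of $Q_{u',\omega}$,
$$|\hat\gamma|\prec N^{-3/4},\qquad\|a\|_F+\|b\|_F\prec N^{-1/4},\qquad\max_i|a_i|+\max_t|b_t|\prec N^{-5/8}.\tag{6}$$
Here $\psi,A^0,B^0$ are computed from $u$, and Lemma 3 is applied to $u$. The altered cells change each sum below by at most a constant times $N^{1/4}$ times its largest weight. The stated bounds absorb this.

*Step 1 (Average rate).* For bounded $z$, $E\{\rho_\tau(u_c-z)-\rho_\tau(u_c)\}\gtrsim z^2$. The minimum of the criterion is nonpositive. Lemma 3(a) and Condition F(iii) therefore give
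$$\|\hat\Delta\|_F\prec\sqrt N,\qquad|\hat\gamma|\prec N^{-1/2},\qquad\|\hat L-L_0\|_F\prec\sqrt N.$$
Take $\hat F'=(\Lambda'\Lambda)^{-1}\Lambda'\hat L$. Then $\|B\|_F\prec1$, so $\hat F'$ has rank $r$ and spans the row space of $\hat L$. This determines $\hat\Lambda$, and $\Lambda'A=0$. The array $A\hat F'$ is an orthogonal projection of $\hat L-L_0$, so $\|A\|_F\prec1$.

*Step 2 (Interiority).* Call a line bad if its $|A_i|$ or $|B_t|$ exceeds $N^{-1/8}$. There are $O_\prec(N^{1/4})$ bad lines. Reset their $A_i$ and $B_t$ to zero. The resulting point is in $\Theta$.

In a bad row, the old values $\hat\Delta_{it}$ differ from $A_i'f_t$ by $O_\prec(\sqrt N)$ in total absolute value. The new values have total absolute value $O_\prec(\sqrt N)$. By Lemma 3(a) and convexity of the expected loss, the loss of this row falls by at least a constant times $N^{3/4}$. The same holds for bad columns.

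Cells lying in two bad lines are counted twice, and contribute $O_\prec(N^{1/4})$ per line. So the reset would lower the criterion. Hence there is no bad line, and the minimizer is interior. Put
$$\delta=N^{-1/2}+|\hat\gamma|+\max_i|A_i|+\max_t|B_t|\prec N^{-1/8}.$$

*Step 3 (Average linearization).* Let $Z=x\cdot\hat\gamma+aF'+\Lambda b'=\hat\Delta-\Delta^0-AB'$.

Each line has $O_\prec(N\delta)$ cells with $\hat a_c\ne\psi_c$, and $\|\psi\|_{op}\prec\sqrt N$. Hence $\|\hat a\|_{op}\prec N\delta$. By (4) and (5),
$$\langle\hat a,Z\rangle=-\sqrt n\,\omega'\hat\gamma-\langle\hat a,aB'+Ab'\rangle\prec\|Z\|_F+N\delta .$$
Lemma 3(b) and a Taylor expansion of $G_c$ give
$$\langle\psi-\hat a-p\hat\Delta,Z\rangle\prec\sqrt{N\delta}\,\|Z\|_F+N\delta .$$
By Lemma 3(d),
$$\sum_t(\psi-p\Delta^0)_{it}f_t=-\sum_tp_{it}f_t\lambda_i'B_t^0\prec1.$$
The same holds for columns, and $\sum_c(\psi-p\Delta^0)_cx_c\prec N$. Therefore
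$$\langle\psi-p\Delta^0,Z\rangle\prec\sqrt N+\|Z\|_F .$$
Combining these bounds with $\|AB'\|_F\prec1$ yields $\|Z\|_F^2\prec N\delta$.

By (4), $|\hat\gamma|\prec\sqrt{\delta/N}$, and so $\|aF'+\Lambda b'\|_F^2\prec N\delta$. Moreover, $\Lambda'a=-\Lambda'A^0\prec1$. Projecting off the span of $\Lambda$ bounds the remaining part of $a$, and then $b$. Thus
$$\|a\|_F^2+\|b\|_F^2\prec\delta.\tag{7}$$

*Step 4 (Uniform rate).* Fix a small $\epsilon>0$. For $\sqrt{\delta/N}\le\eta\le N^{-1/4}$, let
$$m_i(\eta)=\#\{t:|b_t|>\eta,\ |u_{it}|\le N^\epsilon\delta\}.$$
With $s_{it}$ as in Lemma 3(c), we have $\hat\Delta_{it}-A_i'f_t-s_{it}\prec\eta+|b_t|$. So in row $i$,
$$\hat a_{it}=\tau-1\{u_{it}\le A_i'f_t+s_{it}\}$$
except in $O_\prec(N\eta)+m_i(\eta)$ cells. Lemma 3(c), together with $\sum_tp_{it}f_ts_{it}\prec1$, now gives
$$\sum_t\hat a_{it}f_t=-\Phi_ia_i+O_\prec\big(N\delta^2+N\eta+m_i(\eta)\big).$$
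By (5), the left side also equals
$$-\sum_t\psi_{it}B_t^0-\sum_t(\hat a-\psi)_{it}B_t^0-\sum_t\hat a_{it}b_t\prec1+\sqrt N\delta+\sqrt{N\delta}\lesssim N\eta.$$
For the first sum we removed $\psi_{it}$ from $B_t^0$ and conditioned on the other rows. Hence
$$|a_i|\prec\delta^2+\eta+m_i(\eta)/N,\tag{8}$$
and symmetrically for columns.

Take $\eta=(\delta/N)^{1/3}$. By (7), $m_i(\eta)\prec\delta/\eta^2=N\eta$. Thus $\delta\prec N^{-1/2}+\delta^2+(\delta/N)^{1/3}$. Since $\delta\prec N^{-1/8}$, this forces $\delta\prec N^{-1/2}$. The first two bounds in (6) follow.

*Step 5 (Removing exceptional lines).* Let $U$ be the array $1\{|u_c|\le N^{-1/2+2\epsilon}\}$. Its entries have mean $O(N^{-1/2+2\epsilon})$, and $\|U-EU\|_{op}\prec N^{1/4+\epsilon}$.

Let $S$ be any set of at most $N^{3/4+\epsilon}$ columns. Then $(EU\,1_S)_i=o(N^{3/8})$. By the operator norm bound, the number of rows with $(U1_S)_i>N^{3/8}$ is $O_\prec(N^{-1/4+2\epsilon}|S|)$. The same holds with rows and columns exchanged.

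By (7), $O_\prec(N^{3/4})$ lines have a deviation $|a_i|$ or $|b_t|$ above $N^{-5/8}$. Apply (8) three times.

- At most $N^{1/2+O(\epsilon)}$ lines have a deviation above $N^{-5/8+\epsilon}$.
- At most $N^{1/4+O(\epsilon)}$ lines have a deviation above $N^{-5/8+2\epsilon}$.
- This last count is below $N^{3/8}$, so no line has a deviation above $N^{-5/8+3\epsilon}$.

Since $\epsilon$ is arbitrary, (6) holds. The bound for $\hat L$ follows, and Lindeberg's theorem gives the normal limit. ∎

### Proof of Theorem 2

From here on, and in Appendix B, set
$$\epsilon=10^{-3},\qquad\delta_N=N^{-1/2+\epsilon},\qquad\eta_N=N^{-5/8+\epsilon}.$$
By (6), there is an event $\mathcal E$ on which all the minimizers considered there are interior and satisfy
$$\|\hat\Delta\|_\infty\vee\max_i|A_i|\vee\max_t|B_t|\le\delta_N,\qquad\|\hat\Delta-\Delta^0\|_\infty\le\eta_N.\tag{9}$$
The probability of its complement is smaller than every power of $N$. All variables whose expectations we take are polynomially bounded, so such events can be ignored.

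Call a Borel function $\varphi:\mathbb R^n\to[0,2]$ *stable* if
$$|\varphi(u')-\varphi(u'')|\le3\eta_N$$
whenever $u',u''$ are neighbors of some $u\in\mathcal E$ and differ from each other in one cell. Write $X\simeq Y$ if $E[\varphi(u)(X-Y)]=o(N)$, uniformly over stable $\varphi$ and $|\omega|\le1$.

Fix a Borel selection of minimizers of $Q_{u,\omega}$, and take $\hat a$ from Lemma 1.

*Step 1 (Expansion against stable functions).* By (2), Lemma 2 applies to each coordinate of $pd$. Combined with Lemma 1, it gives
$$\sum_cd_c(\hat a_c-\psi_c)\simeq-\sum_cd_c\big\{p_c\hat\Delta_c+(\tau-\tfrac12)p_cH_{cc}+\tfrac12\dot p_c(\Delta_c^0)^2\big\}.\tag{10}$$
By (2) and (5),
$$\sum_cp_cd_c\hat\Delta_c=nD\hat\gamma+\sum_{i,t}p_{it}d_{it}A_i'B_t,\qquad\sum_cd_c\hat a_c=-\sqrt n\,\omega+\sum_{i,t}\hat a_{it}(\Gamma_iB_t+\Pi_tA_i).$$

Let $W$ be a coordinate of the array $\Gamma_iB_t+\Pi_tA_i$. It has rank at most $2r$, and $\|W\|_\infty\prec N^{-1/2}$. By Lemma 3(b), replacing $\hat a$ by $\psi-p\hat\Delta$ in the last sum costs $O_\prec(N^{3/4})$.

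We may then replace $(A,B,\hat\Delta)$ by $(A^0,B^0,\Delta^0)$ in the two sums over $(i,t)$, at the same cost. Indeed, (6) shows that $W$ and $\hat\Delta$ change by $O_\prec(N^{1/4})$ in Frobenius norm, and $AB'$ changes by $O_\prec(N^{-1/4})$. Also $\|\psi-p\hat\Delta\|_{op}+\|W\|_F\prec\sqrt N$. Therefore
$$\begin{aligned}nD\hat\gamma\simeq{}&\sum d\psi+\sqrt n\,\omega+(\tfrac12-\tau)\sum p_cd_cH_{cc}-\tfrac12\sum\dot p_cd_c(\Delta_c^0)^2\\&-\sum p_{it}d_{it}A_i^{0\prime}B_t^0-\sum(\psi-p\Delta^0)_{it}(\Gamma_iB_t^0+\Pi_tA_i^0).\end{aligned}$$

The last three sums are quadratic forms in $\psi$. Their coefficients are $O(N^{-1})$ for cells sharing a line and $O(N^{-2})$ otherwise, so their variances are $O(N)$. Their means follow from
$$EA_i^0A_i^{0\prime}=\Omega_i,\qquad E\psi_{it}A_i^0=\sigma^2\Phi_i^{-1}f_t,\qquad EA_i^0B_t^{0\prime}=O(N^{-2})$$
and the column analogues. The last four terms together thus have mean $\mathcal B+O(1)$.

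Put $Y=D^{-1}n^{-1/2}(\sum d\psi+\mathcal B)$. We have shown that, uniformly over stable $\varphi$ and $|\omega|\le1$,
$$E\big[\varphi\,(\sqrt n\,\hat\gamma_\omega-Y-D^{-1}\omega)\big]\to0.\tag{11}$$

*Step 2 (Convergence in probability).* The map $\omega\mapsto V_\omega$ is a minimum of affine functions. It is therefore concave, with supergradient $-\sqrt n\,\hat\gamma_\omega$. For fixed $\omega$,
$$X:=V_0-V_\omega-\omega'Y-\tfrac12\omega'D^{-1}\omega=\int_0^1\omega'\big(\sqrt n\,\hat\gamma_{s\omega}-Y-sD^{-1}\omega\big)ds .$$

Changing one cell $c$ adds a 1-Lipschitz function $g(\Delta_c)$ to the criterion, and $g$ does not depend on $\omega$. The change in the minimum lies between the values of $g$ at the old and new minimizers. By (9), both $V_0$ and $V_\omega$ change by $g(\Delta_c^0)$, up to $\eta_N$. Also, $Y$ changes by $O(1/N)$.

Hence $1+\tanh X$ is stable, and so is the constant $1$. Apply (11) to both and integrate over $s$. This gives $E[X\tanh X]\to0$, so $X=o_P(1)$.

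Every minimizer at $\omega=0$ satisfies $V_0-V_\omega\ge\omega'\sqrt n(\hat\beta-\beta_0)$. Thus
$$\omega'\{\sqrt n(\hat\beta-\beta_0)-Y\}\le\tfrac12\omega'D^{-1}\omega+o_P(1).$$
Taking $\omega=\pm se_j$ and then letting $s\downarrow0$ proves the expansion. Lindeberg's theorem gives the normal limit. ∎

### Proof of Corollary 1

By Comment 3.1, we may use the factorization of Theorem 1. Since $\|\hat u-u\|_\infty\prec N^{-1/2}$, each of $\hat p-p$ and $\hat{\dot p}-\dot p$ is a sum of two arrays. One has entries $O_\prec(\nu)$. The other has independent centered entries of size $O(\nu^{-2})$.

Multiply either difference entrywise by a bounded nonrandom array. By Lemma 3(d), the product has operator norm and line sums $O_\prec(N\nu)$. Replacing loadings or factors by their estimates adds only $O_\prec(\nu^{-2}N^{-1/2})$ per entry. In particular, $\hat\Phi_i-\Phi_i$ and $\hat\Phi_t^*-\Phi_t^*$ are $O_\prec(N\nu)$.

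In one coordinate of the estimated projection, let $v,v^*$ be the deviations of the coefficients from $\Gamma,\Pi$, normalized by $\hat\Lambda'v=0$. By the preceding bounds, the quadratic part of the least-squares criterion is at least a constant times $N(\|v\|_F^2+\|v^*\|_F^2)$. By (2), its linear coefficients are $O_\prec(N\nu)$. Hence $\|v\|_F+\|v^*\|_F\prec\nu\sqrt N$.

Since $\sum_t\hat p_{it}^2\prec N/\nu$, the normal equation of row $i$ gives
$$N|v_i|\prec N\nu+(N/\nu)^{1/2}\|v^*\|_F\prec N\nu^{1/2}.$$
The same holds for columns. So $\hat\Gamma_i$, $\hat\Pi_t$ and $\hat d_c$ are uniformly consistent, and $\hat\Sigma-\Sigma=o_P(1)$.

Expand $\hat d$ as in (1). Each entry of $n\hat D$ and $N\hat{\mathcal B}$ becomes a bounded number of sums
$$\sum_{i,t}e_{it}\,\hat p_{it}\,g_i\,g_t^*,$$
or the same with $\hat{\dot p}$. Here $e$ is bounded and nonrandom, and the factors $g_i,g_t^*$ are uniformly consistent for bounded limits. By the operator norm bound, replacing the estimated densities by the true ones costs $O_\prec(N^2\nu)$. Hence $\hat D-D=o_P(1)$ and $\hat{\mathcal B}-\mathcal B=o_P(N)$. Theorem 2 completes the proof. ∎

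## Appendix B. Technical Lemmas for the Slope

Write $V=V_\omega$, and define the value of reversing one sign:
$$z_c(u)=V(u_{-c},-1)-V(u_{-c},+1).$$
If $|u_c|>|\Delta_c|$, the contribution of cell $c$ to the criterion is $-\psi_c\Delta_c$. This has two consequences when (9) holds. First, $V$ depends on a cell with $|u_c|>\delta_N$ only through its sign. Second, $z_c$ lies between the fitted values $\hat\Delta_c$ under the two signs.

**Lemma 1 (Integrating Out One Cell).** *Almost surely on $\mathcal E$, the array $\hat a=\psi+\nabla V$ is a multiplier satisfying (5). Moreover,*
$$\sum_cd_c(\hat a_c-\psi_c)\simeq-\sum_cd_c\{p_cz_c+\tfrac12\dot p_c(\Delta_c^0)^2\}.$$

*Proof.* The function $\bar V(u)=V(u)+\sum_c\rho_\tau(u_c)$ is Lipschitz, hence almost surely differentiable. Keeping the minimizer fixed gives
$$\bar V(u+se_c)-\bar V(u)\le\rho_\tau(u_c+s-\hat\Delta_c)-\rho_\tau(u_c-\hat\Delta_c).$$
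So $\partial_c\bar V\in\partial\rho_\tau(u_c-\hat\Delta_c)$. Along a smooth curve $(\gamma_s,\Delta_s)$ through the minimizer,
$$\bar V(u+\Delta_s-\hat\Delta)\le\bar V(u)-\sqrt n\,\omega'(\gamma_s-\hat\gamma),$$
with equality at $s=0$. Differentiating gives (5).

Now fix $u_{-c}$ such that $u\in\mathcal E$ for some value of $u_c$. The number $\mu=\Delta_c^0-H_{cc}\psi_c$ depends only on $u_{-c}$. By (9), $|\hat\Delta_c-\mu|\le2\eta_N$ for every value $v$ of $u_c$. Hence
$$\hat a_c-\psi_c=\partial_vV=1\{v\le0\}-1\{v\le\mu\}+e(v),$$
where $e$ is bounded and vanishes for $|v-\mu|>2\eta_N$.

Integrating over $[-1,1]$ gives $\int e=\mu-z_c$. Integrating against the density of $u_c$ then gives
$$E[\hat a_c-\psi_c\mid u_{-c}]=\tau-G_c(\mu)+p_c(\mu-z_c)+O(\delta_N\eta_N)=-p_cz_c-\tfrac12\dot p_c\mu^2+O(\delta_N\eta_N).$$

A stable $\varphi$ varies by at most $3\eta_N$ with $v$, and $\hat a_c\ne\psi_c$ has conditional probability $O(\delta_N)$. So the conditional covariance of $\varphi$ and $\hat a_c-\psi_c$ is $O(\delta_N\eta_N)$. Also $\mu^2=(\Delta_c^0)^2+O(\delta_N/N)$. Summing over cells, the total error is $O(n\delta_N\eta_N)=o(N)$. ∎

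**Lemma 2 (Sign Reversals in a Hidden Block).** *Let $w$ be a bounded nonrandom array with $\sum_tw_{it}f_t=0$ for all $i$ and $\sum_iw_{it}\lambda_i=0$ for all $t$. Then*
$$\sum_cw_cz_c\simeq\sum_cw_c\{\hat\Delta_c+(\tau-\tfrac12)H_{cc}\}.$$

*Proof. Step 1 (Construction).* Let $M=\lfloor N^{1/10}\rfloor$, $\alpha=M^{-1/2}$ and $q=M^2/n$. Independently of $u$, draw a uniform set $I$ of $M$ rows and an independent uniform set $J$ of $M$ columns.

The tails $\{u_c>\kappa/2\}$ and $\{u_c<-\kappa/2\}$ have probabilities bounded away from zero. If $w_c\ne0$, call $c$ *eligible* when $u_c$ lies in the tail opposite to the sign of $w_c$. Let $\pi_c$ be the probability of that tail.

Give each eligible cell of $I\times J$ an independent time $s_c$, uniform on $[0,\pi_c/|w_c|]$. At that time, replace its error by an independent draw from $G_c$ conditioned on the other tail. Let $u^s$, $0\le s\le\alpha$, be the resulting arrays. They are neighbors of $u$.

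The array $\zeta=\psi(u^\alpha)-\psi(u)$ has entries in $\{0,\pm1\}$. For large $N$,
$$E[\zeta_c\mid u]=\alpha q\,w_c\,1\{c\text{ is eligible}\}/\pi_c.\tag{12}$$
We evaluate $V(u)-V(u^\alpha)$ in two ways, to accuracy $o(\alpha qN)=o(M^{3/2}/N)$.

*Step 2 (The block is nearly invisible).* Condition on $c\in I\times J$. Given the block, each other cell $c'$ in it has likelihood ratio $1+sw_{c'}g_{c'}(u_{c'})$ at time $s$, where $g_{c'}$ is bounded and centered.

For two independent such blocks, let $1+n_1$ and $1+n_2$ be the numbers of common rows and columns. They share $n_1+n_2+n_1n_2\le M(n_1+n_2)$ cells other than $c$. Since $\alpha^2M=1$, the chi-square divergence of the law of $u^s_{-c}$ from that of $u_{-c}$ satisfies
$$1+\chi^2\le Ee^{C'(n_1+n_2)}\le e^{C''M^2/N}.$$
The last inequality uses that exponential moments of sums under sampling without replacement are at most those under sampling with replacement [11, Theorem 4]. The total variation distance is therefore $O(M/\sqrt N)$.

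*Step 3 (One reversal at a time).* Define
$$\xi_c=z_c-\Delta_c^0+H_{cc}\psi_c-(\tau-\tfrac12)H_{cc}.$$
This depends only on the cells other than $c$. On $\mathcal E$, it is $O(\eta_N)$ at every $u^s$.

Just before $c$ is reversed, $\psi_c=\tau-\frac12-\frac12\zeta_c$. The reversal lowers $V$ by
$$\zeta_cz_c=\zeta_c\Delta_c^0+\tfrac12H_{cc}+\zeta_c\xi_c,$$
with all terms evaluated just before it. The first two terms are the increment of $\frac12\langle\psi,H\psi\rangle$. Summing in time order gives
$$V(u)-V(u^\alpha)=\langle\zeta,\Delta^0\rangle+\tfrac12\langle\zeta,H\zeta\rangle+\sum_c\zeta_c\xi_c(u^{s_c}).\tag{13}$$

Let $\varphi$ be stable. In the term $\varphi(u)\xi_c(u^{s_c})$, replace $\varphi(u)$ by $\varphi(u^{s_c}_{-c},1)$. This costs $O(M^2\eta_N^2)$. Truncate $\xi_c$ at a constant multiple of $\eta_N$, which changes nothing on $\mathcal E$.

Given $c\in I\times J$, the process $u^s_{-c}$ is independent of $u_c$ and of the clock of $c$. The reversal of $c$ occurs in $ds$ with probability $|w_c|\,ds$. By Step 2, replacing $u_{-c}^s$ by $u_{-c}$ costs $O(M\eta_N/\sqrt N)$. Finally, returning to $\varphi(u)$ costs $O(\eta_N^2)$. All three errors are $o(1/N)$. Thus
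$$E\Big[\varphi\sum_c\zeta_c\xi_c(u^{s_c})\Big]=\alpha q\,\big\{E[\varphi\langle w,\xi\rangle]+o(N)\big\}.\tag{14}$$

*Step 4 (All reversals at once).* In this step, hats refer to the original array $u$. Define
$$v_i=\Phi_i^{-1}\sum_t\zeta_{it}f_t,\qquad v_t^*=\Phi_t^{*-1}\sum_i\zeta_{it}\lambda_i.$$
These vanish outside $I$ and $J$.

For $i\in I$, Bernstein's inequality gives $\sum_{t\in J}(\zeta_{it}-\alpha w_{it})f_t\prec\sqrt{\alpha M}$. By orthogonality, $\alpha\sum_{t\in J}w_{it}f_t$ is centered, and so it is $O_\prec(\alpha\sqrt M)=O_\prec(1)$. The same holds for columns. Outside a negligible event, therefore,
$$|v_i|\vee|v_t^*|\le h:=M^{1/4}N^{-1+\epsilon}.$$

Move the minimizer to $(\hat\beta,(\hat\Lambda+v)(\hat F+v^*)')\in\Theta$. This changes $\hat\Delta$ by $W=v\hat F'+\hat\Lambda v^{*\prime}+vv^{*\prime}$. Put
$$K_c(e)=\rho_\tau(\hat u_c-e)-\rho_\tau(\hat u_c)+\hat a_ce=e\int_0^1\big[1\{u_c\le\hat\Delta_c+se\}-(\tau-\hat a_c)\big]ds .$$
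Then $0\le K_c(e)\le|e|\,1\{|\hat u_c|\le|e|\}$. Evaluating the criterion for $u^\alpha$ at the new point gives
$$V(u^\alpha)\le V(u)+\sum_cK_c(W_c)-\langle\hat a,W\rangle-\langle\zeta,\hat\Delta+W\rangle.\tag{15}$$
By (5), $\langle\hat a,W\rangle=O(M^2h^2)$. By (9),
$$\langle\zeta,W\rangle=\langle\zeta,H\zeta\rangle+O(M^2h\delta_N),\qquad\langle\zeta,H\zeta\rangle=\sum_iv_i'\Phi_iv_i+\sum_tv_t^{*\prime}\Phi_t^*v_t^*.$$

For every row, define
$$R_i=\sup_{|e|\le h}\Big\{\sum_tK_{it}(e'\hat f_t)-\tfrac12e'\Phi_ie\Big\}\ge0,$$
and define $R_t^*$ likewise for columns. If $e_i$ attains this supremum, the array $(e_i'\hat f_t)$ has rank at most $r$. Apply Lemma 3(b) to this array inside the integral defining $K_c$. The result is
$$\sum_iR_i\prec(Nnh^3)^{1/2}+Nh+nh^2\delta_N\lesssim(Nh)^{3/2}.$$
The $R_i$ depend only on $u$, which is independent of $I$. Hence
$$E\sum_{i\in I}R_i\le\frac MN\,N^{2\epsilon}M^{3/8}=o(M^{3/2}/N),$$
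and similarly for columns.

Outside $I\times J$, each entry of $W$ comes from at most one shifted line. Since $K_c\ge0$,
$$\sum_cK_c(W_c)\le\tfrac12\langle\zeta,H\zeta\rangle+\sum_{i\in I}R_i+\sum_{t\in J}R_t^*+C'h\,\#\{c\in I\times J:|u_c|\le2\delta_N\}.$$
The last term has mean $O(M^2h\delta_N)=o(1/N)$. Substituting in (15) gives
$$V(u)-V(u^\alpha)\ge\langle\zeta,\hat\Delta\rangle+\tfrac12\langle\zeta,H\zeta\rangle-R,\qquad R\ge0,\quad ER=o(\alpha qN).\tag{16}$$

*Step 5 (Comparison).* The quadratic terms in (13) and (16) cancel. Multiply by $\varphi\ge0$, take expectations, and use (12) and (14). This gives
$$E[\varphi\langle w,\xi\rangle]\ge E[\varphi\langle w+\Xi,\hat\Delta-\Delta^0\rangle]-o(N),$$
where $\Xi_c=w_c(1\{c\text{ is eligible}\}/\pi_c-1)$, and $\Xi_c=0$ if $w_c=0$.

The entries of $\Xi$ are independent, centered and bounded. By (6), $\hat\Delta-\Delta^0$ is $x\cdot\hat\gamma$ plus an array of rank at most $3r$ and Frobenius norm $O_\prec(N^{1/4})$. Lemma 3(d) then gives $\langle\Xi,\hat\Delta-\Delta^0\rangle\prec N^{3/4}$.

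The same argument applied to $-w$ gives the reverse inequality. Hence $\langle w,\xi\rangle\simeq\langle w,\hat\Delta-\Delta^0\rangle$. The lemma follows from the definition of $\xi$, because $E(\sum_cw_cH_{cc}\psi_c)^2=O(1)$. ∎

## Appendix C. Inequalities

Let $\mathcal A$ be the set of arrays $x\cdot\gamma+L$ with $|\gamma|\le N$, $\operatorname{rank}L\le4r$ and $\|L\|_\infty\le N$. Let $\ell_c(z)$ be $\rho_\tau(u_c-z)-\rho_\tau(u_c)$ minus its mean.

**Lemma 3.** *Under Condition F, the following bounds hold, as do their analogues for columns.*

*(a) Uniformly over $\Delta\in\mathcal A$, rows $i$ and $|v|\le N$,*
$$\sum_c\ell_c(\Delta_c)\prec\sqrt N\|\Delta\|_F+1,\qquad\sum_t\ell_{it}(v'f_t)\prec\sqrt N|v|+1.$$

*(b) Let $\iota_c(\Delta)$ be any number between $1\{u_c<\Delta_c\}$ and $1\{u_c\le\Delta_c\}$. Uniformly over $W,\Delta,\bar\Delta\in\mathcal A$ with $\|\Delta\|_\infty\vee\|\bar\Delta\|_\infty\le\kappa/2$,*
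$$\sum_cW_c\{\iota_c(\Delta)-\iota_c(\bar\Delta)-G_c(\Delta_c)+G_c(\bar\Delta_c)\}\prec\Big(N\sum_cW_c^2|\Delta_c-\bar\Delta_c|\Big)^{1/2}+N\|W\|_\infty+1.$$

*(c) Let $s_{it}=\lambda_i'(B_t^0-\Phi_t^{*-1}\lambda_i\psi_{it})$. For a small constant $\kappa_1$, uniformly over $i$, $|v|\le\kappa_1$ and $0\le\eta\le\kappa_1$,*
$$\#\{t:|u_{it}-v'f_t-s_{it}|\le\eta\}+\#\{t:|u_{it}|\le\eta\}\prec N\eta+1,$$
$$\sum_tf_t\big[1\{u_{it}\le v'f_t+s_{it}\}-1\{u_{it}\le0\}-G_{it}(v'f_t+s_{it})+\tau\big]\prec(N|v|)^{1/2}+N^{1/4}.$$

*(d) Let $\Xi$ have independent, centered, uniformly bounded entries with variances at most $v$. Then $\|\Xi\|_{op}\prec\sqrt{Nv}+1$, and $\langle e,\Xi\rangle\prec\|e\|_F$ for each nonrandom $e$.*

*Proof.* Part (d) follows from the matrix Bernstein inequality and Hoeffding's inequality.

Matrices of rank at most $4r$ and unit Frobenius norm have an $\varepsilon$-net of size at most $(9/\varepsilon)^{4r(N+T+1)}$ [8, Lemma 3.1]. Hence $\mathcal A$ has an $N^{-20}$-net of size $\exp\{O(N\log N)\}$.

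Hoeffding's inequality and a union bound over this net give the first bound in (a) on the net. It extends to $\mathcal A$ because the $\ell_c$ are Lipschitz. A net of polynomial size for $v$ gives the second bound.

For (b), apply Bernstein's inequality to each triple of net points. The variance is at most $C\sum W_c^2|\Delta_c-\bar\Delta_c|$, and the summands are bounded by $2\|W\|_\infty$. By the same inequality, simultaneously over the relevant net points $\Delta$, only $O_\prec(N)$ cells have $|u_c-\Delta_c|\le N^{-20}$. Only these cells can change their indicator on passing to the net. They contribute $O_\prec(N\|W\|_\infty)$.

For (c), note that $s_{it}\prec N^{-1/2}$ and that $s_{it}$ does not depend on row $i$. Condition on the other rows, and repeat the argument for (b) with nets of polynomial size for $v$ and $\eta$. ∎
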